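# Local Characterizations of Decomposability for $d$-Parameter Persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a pointwise finite-dimensional persistence module over a product of $d$ totally ordered sets is a direct sum of box modules if and only if its restriction to every $2\times\dots\times2$ grid is. This was known for $d\le 2$, and in more parameters for the subclass of blocks. The proof is an induction through the meta-rank, which records the images of the morphisms between slices. It turns the meta-diagram into an actual direct sum decomposition. We then solve the local characterization problem for all families of indecomposables that are invariant under stretching the axes and have bounded pointwise dimension, in particular for such families of intervals. A family of this kind can be recognized on grids of bounded size exactly when it is closed under restriction and its members change a bounded number of times along each axis.

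## 1 Introduction

A 1-parameter persistence module with finite-dimensional spaces is always a direct sum of interval modules [8]. With two or more parameters no comparable classification exists [5]. One asks instead when a module is a direct sum of indecomposables from a prescribed family. An answer is *local* if it inspects only the restrictions of the module to grids of bounded size.

Cochoy and Oudot [7] gave such an answer for *blocks*, the summands that arise in interlevel set persistence. They proved that a 2-parameter module decomposes into blocks if and only if it does so on every square. Botnan and Crawley-Boevey [1] found a second proof. Botnan, Lebovici and Oudot extended the theorem from blocks to all rectangles, first over finite grids [2] and then over products of two arbitrary totally ordered sets [3]. They also showed that the family of all intervals has no local characterization, and that squares characterize no family of intervals strictly containing the rectangles. Lebovici, Lerch and Oudot [9] carried the theorem on blocks to any number of parameters. Mastroianni et al. [11] studied another family, the hooks, by means of resolutions.

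To our knowledge, two questions have remained open. Does the rectangle theorem hold for $d\ge3$ parameters? And if larger test grids are allowed, which families have a local characterization at all? We answer both.

Our starting point is an idea of Clause, Dey, Mémoli and Wang [6]. They regard a 2-parameter module as a sequence of slices and keep the image of each morphism between slices as a module. They call this the *meta-rank*. Its Möbius inversion, in the sense of Patel [13], is the *meta-diagram*. They use these objects to compute and display the signed barcode [4]. We use them for induction: the meta-rank takes values in modules with one parameter fewer, and these modules inherit the local hypothesis. The morphisms between slices also give the measure of complexity that answers the second question.

**Contributions.** All results hold over every field.

1. For every $d$, a module decomposes into boxes if and only if it does so on every cube (Theorem 12).
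2. This holds exactly when the module is weakly exact and distributive. The second condition is vacuous for $d=2$ and is needed for every $d\ge3$ (Example 10).
3. Decomposability into arbitrary summands with at most $m$ steps along each axis can be tested on grids of side $2m+1$ (Theorem 18).
4. A family of shapes of bounded pointwise dimension has a local characterization if and only if it is closed under restriction and has boundedly many steps (Theorem 17). For families of intervals, this determines the best grid size up to a factor of about two (Corollary 20).

## 2 Preliminaries

Let $\mathbf k$ be a field. A *module* over a poset $P$ is a functor $M$ from $P$ to finite-dimensional $\mathbf k$-vector spaces, with structure maps $M(x\le y)$. An *interval* is a nonempty, convex, connected subset $I\subseteq P$. The interval module $\mathbf k^I$ equals $\mathbf k$ on $I$, with identity maps, and is zero elsewhere. We write $[n]=\{1,\dots,n\}$.

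Throughout, $T=T_1\times\dots\times T_d$ is a product of nonempty totally ordered sets. For $d=0$ it is a point. A *box* is a product of intervals of the $T_i$. A module is *box-decomposable* if it is a direct sum of modules $\mathbf k^B$ with $B$ a box.

A *grid* is a product $G=G_1\times\dots\times G_d$ of finite nonempty subsets $G_i\subseteq T_i$. It is an *$n$-grid* if $|G_i|\le n$ for all $i$, and a *cube* is a 2-grid. The elements of $G_i$ need not be consecutive in $T_i$.

**Theorem 1** ([1, Theorem 1.1]). *Every module over a poset is a direct sum of indecomposable modules with local endomorphism rings.*

Over a finite poset, the summands are unique up to isomorphism by the Krull–Schmidt theorem. Hence a condition imposed on all indecomposable summands of $M|_G$ passes from $M$ to each summand of $M$.

The next lemma reduces our theorems to finite grids. It rests on a standard compactness argument, given in Appendix A.

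**Lemma 2.** *Let $M$ be indecomposable over $T$, and let $G$ be a grid with $M|_G\ne0$. Then there are a grid $H\supseteq G$ and an indecomposable summand $X$ of $M|_H$ with $X|_G=M|_G$.*

The following two definitions are those of [6], with more general slices.

**Definition 3.** For $s\in T_i$, the *slice* $M_i^s$ is the module over $\prod_{j\ne i}T_j$ obtained by setting coordinate $i$ equal to $s$. For $s\le t$, the structure maps of $M$ form the *slice map* $\phi_i(s\le t):M_i^s\to M_i^t$. We drop the index when $i=1$.

**Definition 4.** Let $M$ be a module over $[n]\times P$, with $P$ finite. Its *meta-rank* assigns to $[s,t]\subseteq[n]$ the $P$-module $\mathbf{mrk}_M[s,t]:=\operatorname{im}\phi(s\le t)$. Its *meta-diagram* is
$$\mathbf{mdgm}_M[s,t]:=\mathbf{mrk}_M[s,t]-\mathbf{mrk}_M[s-1,t]-\mathbf{mrk}_M[s,t+1]+\mathbf{mrk}_M[s-1,t+1].$$
This is computed in the Grothendieck group of $P$-modules under direct sum. Terms with an index outside $[n]$ are zero.

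## 3 Split Meta-Diagrams

A value of the meta-diagram is in general only a formal difference of modules. This section determines when the meta-diagram describes a decomposition of $M$. For an interval $I\subseteq[n]$ and a $P$-module $N$, let $\mathbf k^I\boxtimes N$ be the module whose slices are $N$ on $I$, joined by identities, and zero elsewhere.

**Definition 5.** A morphism $f:A\to C$ of $P$-modules *splits* if $\ker f$ is a summand of $A$ and $\operatorname{im}f$ is a summand of $C$.

Equivalently, $fgf=f$ for some $g:C\to A$. Taking diagonal blocks of $g$ shows that if $f_1\oplus f_2$ splits, then so do $f_1$ and $f_2$.

**Example 6.** Let $L$ be the interval module over $[2]\times[2]$ supported everywhere except at $(1,1)$. Its slice map is the inclusion $\mathbf k^{\{2\}}\to\mathbf k^{[1,2]}$, which does not split. Here $\mathbf{mdgm}_L[2,2]=\mathbf k^{[1,2]}-\mathbf k^{\{2\}}$.

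We apply the classical step of splitting off a longest bar, with the meta-rank in place of a vector space. Luo and Henselman-Petrusek [10] proved an analogous criterion for sequences of free modules over a principal ideal domain.

**Proposition 7.** *Let $M$ be a module over $[n]\times P$, with $P$ finite. All slice maps $\phi(s\le t)$ split if and only if*
$$M\cong\bigoplus_{I}\mathbf k^I\boxtimes N_I$$
*for some $P$-modules $N_I$, indexed by the intervals of $[n]$. In that case $N_I$ represents $\mathbf{mdgm}_M(I)$.*

*Proof.* The slice maps of such a direct sum split, and $\mathbf{mrk}_M[s,t]\cong\bigoplus_{I\supseteq[s,t]}N_I$. Substituting into Definition 4 gives the last claim.

Conversely, suppose that $M\neq0$ and all slice maps split. Let $s$ be least with $M^s\ne0$, and let $t$ be greatest with $\phi(s\le t)\ne0$. Put $N=\mathbf{mrk}_M[s,t]$. Choose a section $\sigma:N\to M^s$ of the surjection onto $N$, and a retraction $\rho:M^t\to N$. For $u\in[s,t]$ set
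$$\iota_u=\phi(s\le u)\,\sigma,\qquad \pi_u=\rho\,\phi(u\le t),$$
and let both be zero for other $u$.

Since $\phi(s\le u)=0$ for $u>t$, the $\iota_u$ form a morphism $\iota:\mathbf k^{[s,t]}\boxtimes N\to M$. Since $M^u=0$ for $u<s$, the $\pi_u$ form a morphism $\pi$ in the other direction. We have $\pi\iota=\mathrm{id}$, so $\mathbf k^{[s,t]}\boxtimes N$ is a nonzero summand of $M$. The slice maps of a complement split, and we finish by induction on total dimension. ∎

To apply Proposition 7, we need to detect splitting on cubes. We combine two known facts: ranks determine box-decomposable modules [2, 4], and the finite-dimensional case of Miyata's splitting theorem [12]. Both are reproved in the argument.

**Lemma 8.** *Let $T$ be finite, and let $0\to A\to X\to C\to0$ be an exact sequence of box-decomposable modules over $T$. If it splits on every cube, then it splits.*

*Proof.* Any $x\le y$ lie in a common cube, so $X(x\le y)$ and $(A\oplus C)(x\le y)$ have the same rank. For a box-decomposable module, this rank counts the summands whose box contains $[x,y]$. Every box has the form $[x,y]$, so Möbius inversion over the poset of boxes recovers all multiplicities. Thus $X\cong A\oplus C$.

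In the exact sequence
$$0\to\operatorname{Hom}(C,A)\to\operatorname{Hom}(C,X)\to\operatorname{Hom}(C,C),$$
the dimension of the middle term is therefore the sum of the other two. So the last map is onto, and $\mathrm{id}_C$ lifts to a section. ∎

## 4 Boxes

We first express the condition on cubes in terms of kernels and images, and then prove the decomposition theorem.

### 4.1 Weak Exactness and Distributivity

A *square* consists of points $x,x',x'',z$, where $x'$ and $x''$ arise from $x$ by raising one coordinate each, the two coordinates are different, and $z=x'\vee x''$.

For $x,y\in T$, let $x^{(i)}$ be $x$ with its $i$th coordinate replaced by $y_i$. Define a subspace of $M(x)$ by
$$V_i(x,y):=\begin{cases}\ker M(x\le x^{(i)})&\text{if } y_i\ge x_i,\\ \operatorname{im}M(x^{(i)}\le x)&\text{if } y_i<x_i.\end{cases}$$

**Definition 9.** Following [2], $M$ is *weakly exact* if every square satisfies
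$$\ker M(x\le z)=\ker M(x\le x')+\ker M(x\le x''),$$
$$\operatorname{im}M(x\le z)=\operatorname{im}M(x'\le z)\cap\operatorname{im}M(x''\le z).$$
We call $M$ *distributive* if, for all $x,y\in T$, the space $M(x)$ has a basis *adapted* to $V_1(x,y),\dots,V_d(x,y)$. This means that each of these subspaces is spanned by part of the basis.

Two subspaces always have an adapted basis, so distributivity is automatic for $d\le2$. It is a real restriction for larger $d$.

**Example 10.** Let $d\ge3$. On $\{0,1\}^d$, place $\mathbf k^{d-1}$ at the top vertex. At its $d$ lower neighbours, place the $d-1$ coordinate lines and the line through $(1,\dots,1)$, with inclusions as maps. Place $0$ elsewhere.

Any $d-1$ of the lines are independent, so the restriction to every proper face is box-decomposable. In particular, the module is weakly exact. However, no basis is adapted to all $d$ lines, so the module is not box-decomposable. Thus cubes of lower dimension do not suffice as tests.

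The following proposition is proved in Appendix B.

**Proposition 11.** *A module over a cube is box-decomposable if and only if it is weakly exact and distributive.*

### 4.2 Decomposition Into Boxes

**Theorem 12.** *For a module $M$ over $T$, the following are equivalent:*

1. *$M$ is box-decomposable;*
2. *the restriction of $M$ to every cube is box-decomposable;*
3. *$M$ is weakly exact and distributive.*

*Proof.* Each condition in Definition 9 involves only the points of one cube, so Proposition 11 gives (2)⇔(3). A box meets a cube in a box or not at all, which gives (1)⇒(2). It remains to prove (2)⇒(1).

*Finite $T$.* We use induction on $d$, the case $d=0$ being trivial. Write $T=[n]\times P$, fix $s\le t$, and put $f=\phi(s\le t)$.

For each cube $Q\subseteq P$, the restriction of $M$ to $\{s,t\}\times Q$ is box-decomposable. Hence $f|_Q$ is a direct sum of morphisms of the forms
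$$\mathbf k^B\xrightarrow{\ \mathrm{id}\ }\mathbf k^B,\qquad \mathbf k^B\to0,\qquad 0\to\mathbf k^B,$$
where $B$ is a box of $Q$. Kernels, images and cokernels commute with restriction. So the five $P$-modules $M^s$, $M^t$, $\ker f$, $\mathbf{mrk}_M[s,t]$ and $\operatorname{coker}f$ satisfy (2). By induction, they are box-decomposable.

The description of $f|_Q$ also shows that the sequences
$$0\to\ker f\to M^s\to\mathbf{mrk}_M[s,t]\to0,$$
$$0\to\mathbf{mrk}_M[s,t]\to M^t\to\operatorname{coker}f\to0$$
split on every cube. By Lemma 8 they split, so $f$ splits.

Proposition 7 now gives $M\cong\bigoplus_I\mathbf k^I\boxtimes N_I$. Each $N_I$ is a summand of a slice, and is therefore box-decomposable. Since $\mathbf k^I\boxtimes\mathbf k^B=\mathbf k^{I\times B}$, so is $M$.

*Arbitrary $T$.* By Theorem 1, we may assume that $M$ is indecomposable. By Lemma 2 and the finite case, the restriction of $M$ to any grid is zero or a single box module.

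Let $B$ be the support of $M$. Suppose $x,y\in B$ and each $z_i$ lies weakly between $x_i$ and $y_i$. A grid containing all three points shows that $z\in B$. So the projections of $B$ are intervals, and changing one coordinate at a time shows that $B$ is their product.

All structure maps within $B$ are isomorphisms of one-dimensional spaces. Since $B$ is directed, the maps to the colimit over $B$ identify these spaces compatibly. Hence $M\cong\mathbf k^B$. ∎

## 5 Shapes

We now turn to arbitrary families of indecomposables, with $d\ge1$. The proofs of Lemma 14 and Proposition 21 are in Appendix C.

**Definition 13.** An *$i$-step* of $M$ is a maximal interval $J\subseteq T_i$ such that $\phi_i(s\le t)$ is an isomorphism for all $s\le t$ in $J$. The *size* of $M$ is the maximum over $i$ of the number of $i$-steps. It may be infinite.

Let $q=q_1\times\dots\times q_d:T\to S$ be a product of monotone surjections, and let $X$ be a module over $S$. We call $q^*X:=X\circ q$ a *stretching* of $X$.

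**Lemma 14.**

1. *The $i$-steps partition $T_i$. There are more than $m$ of them if and only if there are $s_1<t_1\le s_2<t_2\le\dots\le s_m<t_m$ such that no $\phi_i(s_j\le t_j)$ is an isomorphism. In particular, restricting to a grid or passing to a summand does not increase size.*
2. *The functor $q^*$ is fully faithful, so $q^*X$ is indecomposable exactly when $X$ is. The steps of $q^*X$ are the preimages of the steps of $X$.*
3. *Let $M$ have finite size, and let $G_i$ contain exactly one element of each $i$-step. Then $M$ is isomorphic to a stretching of $M|_G$. Viewed over $[n_1]\times\dots\times[n_d]$, where $n_i=|G_i|$, the module $M|_G$ is independent of $G$ up to isomorphism.*

We call the module in (3) the *shape of $M$*. Stretching does not change it.

**Definition 15.** A *shape* is an indecomposable module over some $[n_1]\times\dots\times[n_d]$ whose steps are singletons, taken up to isomorphism. Let $\mathcal C$ be a family of shapes.

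- A module is *$\mathcal C$-decomposable* if it is a direct sum of modules whose shapes lie in $\mathcal C$.
- $\mathcal C$ is *hereditary* if every restriction of a member to a grid is $\mathcal C$-decomposable.
- $\mathcal C$ is *$\ell$-local over $T$* if a module over $T$ is $\mathcal C$-decomposable exactly when all its restrictions to $\ell$-grids are.

A restriction of a stretching is a stretching of a restriction. So if $\mathcal C$ is hereditary, then $\mathcal C$-decomposability passes to restrictions to grids.

**Example 16.** The shapes of box modules form a hereditary family of size at most 3. So do the shapes of *hooks*, the intervals $\{x\ge a\}$ and $\{x\ge a\}\setminus\{x\ge b\}$ with $a<b$ in a finite grid. The interval shapes of size at most $m$ also form a hereditary family. Indeed, an interval meets a grid in a convex set, whose components are intervals.

The classification reads as follows.

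**Theorem 17.** *Let $\mathcal C$ be a family of shapes.*

1. *If $\mathcal C$ is hereditary and its members have size at most $m$, then $\mathcal C$ is $(2m+1)$-local over every $T$.*
2. *Suppose the members of $\mathcal C$ have pointwise dimension at most $D$, and $\mathcal C$ is $\ell$-local over every finite $T$. Then $\mathcal C$ is hereditary, and its members have size at most $\max(\ell+1,D+2)$.*

*Hence a family of bounded pointwise dimension is $\ell$-local over every $T$, for some $\ell$, if and only if it is hereditary and has bounded size.*

Every module over a finite $T$ stretches to $\mathbb R^d$. By Lemma 14(2), locality over $\mathbb R^d$ alone therefore implies the locality assumed in part (2).

### 5.1 Bounded Size Is Local

**Theorem 18.** *Let $m\ge1$. A module $M$ over $T$ is a direct sum of modules of size at most $m$ if and only if its restriction to every $(2m+1)$-grid is.*

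The proof follows one summand of a small restriction while narrowing the gaps between its steps. Once no gaps remain, it extends to a summand of $M$.

*Proof.* Necessity follows from Lemma 14(1). For sufficiency, Theorem 1 lets us assume that $M$ is indecomposable. We must show that it has size at most $m$.

*Finite $T$.* Consider pairs $(G,X)$, where $G$ is a $(2m+1)$-grid with $\min T_i,\max T_i\in G_i$ for all $i$, and $X$ is an indecomposable summand of $M|_G$. Such pairs exist, since a 3-grid can contain these extremes and a point of the support.

A *jump* of $X$ in direction $i$ is a pair $s<t$ of consecutive elements of $G_i$ at which the slice map of $X$ is not an isomorphism. Its *width* is the number of elements of $T_i$ strictly between $s$ and $t$. Choose $(G,X)$ with as many jumps as possible, counted over all directions. Subject to this, choose it with least total width.

By hypothesis, $X$ has at most $m$ steps in each direction. Delete from each $G_i$ all elements that are not endpoints of steps. By Lemma 14, the restriction of $X$ is still a stretching of the same shape. So it is indecomposable and has the same jumps. We may therefore assume that $G$ is a $2m$-grid.

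We claim that every jump has width zero. Otherwise, take a jump $(s,t)$ in direction $i$ and an element $s<u<t$ of $T_i$. Adding $u$ to $G_i$ gives a $(2m+1)$-grid $G'$. By Krull–Schmidt, $X$ is isomorphic to a summand of $X'|_G$ for some indecomposable summand $X'$ of $M|_{G'}$.

Restrictions and direct summands of isomorphisms are isomorphisms. Hence every other jump of $X$ is a jump of $X'$, and so is at least one of $(s,u)$ and $(u,t)$. Thus $X'$ has more jumps, or equally many with smaller total width. This contradicts our choice and proves the claim.

It follows that the intervals of $T_i$ spanned by the $i$-steps of $X$ partition $T_i$. Their products partition $T$ into boxes. For $x\in T$, let $\alpha(x)$ and $\beta(x)$ be the least and greatest points of the box containing $x$. The maps $\alpha,\beta:T\to G$ are monotone and satisfy $\alpha(x)\le x\le\beta(x)$. The inclusion of $X$, the structure maps of $M$, and the projection onto $X$ give morphisms
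$$X\circ\alpha\longrightarrow M\circ\alpha\longrightarrow M\longrightarrow M\circ\beta\longrightarrow X\circ\beta .$$

At $x$, the composite is $X(\alpha(x)\le\beta(x))$. This is an isomorphism, because each coordinate stays within one step. So $X\circ\alpha$ is a nonzero summand of $M$, and hence $M\cong X\circ\alpha$. This module has size at most $m$.

*Arbitrary $T$.* Suppose $M$ has size greater than $m$. By Lemma 14(1), this is witnessed by $m$ non-invertible structure maps. So $M|_G$ has size greater than $m$ for some grid $G$. Take $H$ and $X$ from Lemma 2. Then $X$ is indecomposable over the finite grid $H$, satisfies the hypothesis, and has size greater than $m$. This contradicts the finite case. ∎

*Proof of Theorem 17(1).* By heredity, restrictions of $\mathcal C$-decomposable modules are $\mathcal C$-decomposable.

Conversely, suppose all restrictions of $M$ to $(2m+1)$-grids are $\mathcal C$-decomposable. The same holds for each indecomposable summand $Y$ given by Theorem 1. By Theorem 18, $Y$ has size at most $m$. Its shape is then a restriction of $Y$ to an $m$-grid. This shape is both indecomposable and $\mathcal C$-decomposable, so it lies in $\mathcal C$. ∎

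### 5.2 Unbounded Size Is Not Local

The counterexample of [2, 3] for the family of all intervals uses $r+1$ lines in general position in $\mathbf k^r$. We attach this configuration to an arbitrary shape by factoring its slice maps.

**Proposition 19.** *Let $X$ be a shape of size $n\ge3$ in a hereditary family $\mathcal C$. Then there is a module $M$ over a finite grid such that:*

1. *every restriction of $M$ to an $(n-2)$-grid is $\mathcal C$-decomposable;*
2. *some indecomposable summand of $M$ has dimension at least $n-2$ at some point.*

*Proof.* We may assume that the size is attained in the first direction. Then $X$ is a module over $[n]\times P$, and none of its slice maps $f_j:X^j\to X^{j+1}$ is an isomorphism.

Put $r=n-2$ and $V=\mathbf k^r$. Let $W_1,\dots,W_r$ be the coordinate lines, and let $W_{r+1}$ be the line through $(1,\dots,1)$. Then $V$ is the direct sum of any $r$ of these $n-1$ lines.

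We define $M$ over $\{1,\frac32,2,\dots,n\}\times P$. For integers $j$, put $M^j=X^j\otimes V$. For $j<n$, let $M^{j+1/2}$ be the pushout of
$$X^j\otimes V\longleftarrow X^j\otimes W_j\xrightarrow{\ f_j\otimes\mathrm{id}\ }X^{j+1}\otimes W_j .$$
The map $f_j\otimes\mathrm{id}_V$ factors canonically through the pushout, and this gives the slice maps $M^j\to M^{j+1/2}\to M^{j+1}$. For any complement $W'$ of $W_j$, this factorization is the direct sum
$$\big(X^j\xrightarrow{f_j}X^{j+1}\xrightarrow{\mathrm{id}}X^{j+1}\big)\otimes W_j\ \oplus\ \big(X^j\xrightarrow{\mathrm{id}}X^j\xrightarrow{f_j}X^{j+1}\big)\otimes W'. \tag{$*$}$$

(1) An $(n-2)$-grid misses one of the $n-1$ inserted slices, say $l+\frac12$. Delete that slice and write $V=\bigoplus_{j\ne l}W_j$. By $(*)$, the remaining module is $\bigoplus_{j\ne l}q_j^*X$. Here $q_j$ rounds $j+\frac12$ up and the other inserted indices down. This module is $\mathcal C$-decomposable, and by heredity so are its restrictions.

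(2) The finite-dimensional algebra $R=\operatorname{End}(X)$ is local. Let $\mathfrak m$ be its maximal ideal, which is nilpotent. On the integer slices, an endomorphism of $M$ restricts to an endomorphism of $X\otimes V$, that is, to a matrix $g\in\operatorname{Mat}_r(R)$.

For each $j$, let $Z_j$ be a nonzero one of $\ker f_j$ and $\operatorname{coker}f_j$. The algebra $R$ acts on $Z_j$. The annihilator is a proper ideal, so it lies in $\mathfrak m$.

The action of $g$ on $Z_j\otimes V$ preserves $Z_j\otimes W_j$. Indeed, by $(*)$, in the kernel case this submodule is $\ker(M^j\to M^{j+1/2})$. In the cokernel case it is the image of $M^{j+1/2}$ in $\operatorname{coker}(M^j\to M^{j+1})$.

For $j\le r$, it follows that the off-diagonal entries in column $j$ of $g$ lie in $\mathfrak m$. For $j=r+1$, it follows that all row sums of $g$ agree modulo $\mathfrak m$. So modulo $\mathfrak m$, the matrix $g$ is diagonal with equal diagonal entries.

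Now suppose $g$ is idempotent. Since $R/\mathfrak m$ is a division ring, either $g$ or $1-g$ lies in the nilpotent ideal $\operatorname{Mat}_r(\mathfrak m)$. Hence $g\in\{0,1\}$. Apply this to the projections of a decomposition of $M$ into indecomposables. One summand must restrict to all of $X\otimes V$, so it has dimension at least $r$ at some point. ∎

*Proof of Theorem 17(2).* Let $X\in\mathcal C$ and let $G$ be a grid in its domain. By locality, the restrictions of $X$ to $\ell$-grids are $\mathcal C$-decomposable. These include all restrictions of $X|_G$ to $\ell$-grids. Locality over $G$ now shows that $X|_G$ is $\mathcal C$-decomposable. So $\mathcal C$ is hereditary.

Suppose a member has size $n>\max(\ell+1,D+2)$, and take $M$ from Proposition 19. Since $\ell\le n-2$, its restrictions to $\ell$-grids are $\mathcal C$-decomposable. Since $n-2>D$, the module $M$ itself is not. This contradicts locality. ∎

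### 5.3 Families of Intervals

Taking $D=1$ in Theorem 17 gives the following.

**Corollary 20.** *A family of interval shapes is $\ell$-local over every $T$, for some $\ell$, if and only if it is hereditary and has bounded size. If it is hereditary and its largest size is $m\ge4$, then the least such $\ell$ satisfies*
$$m-1\le\ell\le2m+1 .$$

For instance, the intervals of size at most $m$ are $(2m+1)$-local, and the hooks are 7-local, in every number of parameters. The obstruction found in [2, 3] for all intervals thus comes entirely from their unbounded size.

Finally, the maximality of rectangles in [3] has a counterpart for boxes.

**Proposition 21.** *No family of interval shapes that strictly contains the box shapes is 2-local over every finite $T$.*

## 6 Discussion

Several questions remain. First, we have not determined the best grid size in Theorem 18. For $d\ge2$ it lies between $m+1$ and $2m+1$, since every module passes the test on $m$-grids. Theorem 12 shows that a particular family can do much better than the general bound.

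Second, the bound on pointwise dimension in Theorem 17(2) cannot be dropped, because the family of all shapes is trivially local over finite grids. We do not know how to classify the local families of unbounded dimension.

Third, our classification concerns families defined by shapes and tested on grids. It does not cover families that depend on the actual coordinates, or test sets of other forms.

## A Detailed Proofs for Preliminaries

*Proof of Lemma 2.* The grids $H\supseteq G$ form a directed set, and each algebra $E_H=\operatorname{End}(M|_H)$ is finite-dimensional. Every pair of points lies in such a grid. Therefore
$$\operatorname{End}(M)=\varprojlim E_H=C^*,\qquad\text{where } C=\varinjlim E_H^* .$$

The kernel of $E_G^*\to C$ is the directed union of the kernels of the maps $E_G^*\to E_H^*$. By finite-dimensionality, it equals one of them. Fix such an $H$. The image of a dual map is the annihilator of the kernel of the original map. So $\operatorname{End}(M)$ and $E_H$ have the same image $R$ in $E_G$.

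By Theorem 1, $\operatorname{End}(M)$ is local. Its nonzero quotient $R$ is therefore local, and has only the idempotents $0$ and $1$. Decompose $M|_H$ into indecomposables. The projections restrict to idempotents of $R$ with sum $1$, so one of them restricts to $1$. The corresponding summand $X$ satisfies $X|_G=M|_G$. ∎

## B Detailed Proofs for Boxes

*Proof of Proposition 11.* If a box contains the corners $x'$ and $x''$ of a square, then it contains $x$ and $z$. Hence box modules are weakly exact, and so are their direct sums. A decomposition into boxes also gives a basis of each $M(x)$ adapted to all kernels and images. This proves necessity.

For sufficiency, discard the one-element factors and write the cube as $\{0,1\}^c$, with unit vectors $e_i$. When $x_i=0$, let $f_i:M(x)\to M(x+e_i)$ be the structure map. Define $V_i(x)\subseteq M(x)$ to be $\ker f_i$ if $x_i=0$, and $\operatorname{im}f_i$ if $x_i=1$.

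For $x_i=0$ and $j\ne i$, weak exactness gives
$$f_i(V_j(x))=V_j(x+e_i)\cap V_i(x+e_i). \tag{$**$}$$
If $x_j=1$, this is the identity for images. If $x_j=0$, it follows by applying $f_i$ to $\ker(f_jf_i)=\ker f_i+\ker f_j$.

By distributivity, each $M(x)$ has a basis adapted to $V_1(x),\dots,V_c(x)$. Fix one. Assign to each basis vector $v\in M(x)$ the box $B(v)\ni x$ with factors
$$B(v)_i=\begin{cases}\{0\}&\text{if } x_i=0\text{ and }v\in V_i(x),\\ \{1\}&\text{if } x_i=1\text{ and }v\notin V_i(x),\\ \{0,1\}&\text{otherwise.}\end{cases}$$

Call $v$ *initial* if $x=\min B(v)$. We have $f_i(v)=0$ whenever $B(v)_i=\{0\}$. So an initial vector defines a morphism $\mathbf k^{B(v)}\to M$ that sends the generator at $x$ to $v$. Let
$$F:\bigoplus_{v\text{ initial}}\mathbf k^{B(v)}\longrightarrow M$$
be the sum of these morphisms. A basis vector at $x$ that is not initial lies in the image of some $M(x-e_i)$. By induction on $x$, the map $F$ is onto.

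It remains to compare dimensions. Let $n_x(B)$ be the number of basis vectors at $x$ with box $B$. We claim that $n_x(B)=n_{x+e_i}(B)$ whenever $x$ and $x+e_i$ both lie in $B$.

The map $f_i$ induces an isomorphism
$$M(x)/V_i(x)\longrightarrow V_i(x+e_i).$$
By $(**)$, for each $j\ne i$ it carries the image of $V_j(x)$ onto $V_j(x+e_i)\cap V_i(x+e_i)$. On each side, the basis vectors with $B(v)_i=\{0,1\}$ give a basis adapted to these $c-1$ subspaces. The other factors of $B(v)$ record exactly which of the subspaces contain the vector.

For an adapted basis, the number of vectors with a prescribed membership pattern follows from the dimensions of the intersections by inclusion–exclusion. These numbers therefore agree on the two sides, which proves the claim.

Thus $n_x(B)=n_{\min B}(B)$ for all $x\in B$. The source of $F$ has dimension
$$\sum_{B\ni x}n_{\min B}(B)=\sum_{B\ni x}n_x(B)=\dim M(x)$$
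at $x$, so $F$ is an isomorphism. ∎

## C Detailed Proofs for Shapes

*Proof of Lemma 14.* (1) Call an interval of $T_i$ *constant* if all slice maps within it are isomorphisms. Singletons are constant. The union of two intersecting constant intervals is constant, because a slice map that lies in neither one factors through a common point. So the union of all constant intervals containing $s$ is the unique step containing $s$.

Given pairs as in the statement, the points $s_1,t_1,t_2,\dots,t_m$ lie in distinct steps. Conversely, let $u_0<\dots<u_m$ lie in distinct steps. Then no $[u_{j-1},u_j]$ is constant, so each contains a suitable pair $s_j<t_j$. Finally, a family of such pairs for a summand or a restriction of $M$ is also one for $M$.

(2) The fibres of $q$ are boxes, and within a fibre the structure maps of $q^*X$ and $q^*Y$ are identities. So a morphism $q^*X\to q^*Y$ is constant on each fibre. It descends uniquely to a family of maps $X(u)\to Y(u)$. This family is natural, because every comparable pair in $S$ lifts to a comparable pair in $T$. Hence $q^*$ is fully faithful.

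By surjectivity, the slice map of $q^*X$ at $s\le t$ is invertible exactly when that of $X$ at $q_i(s)\le q_i(t)$ is. Images and preimages of intervals under $q_i$ are intervals, which gives the claim about steps.

(3) Let $\sigma_i:T_i\to G_i$ send each element to the representative of its step. Define $\theta_s:M_i^s\to M_i^{\sigma_i(s)}$ to be the slice map if $s\le\sigma_i(s)$, and the inverse of the slice map otherwise. For $s\le t$, we claim that
$$\theta_t\,\phi_i(s\le t)=\phi_i(\sigma_i(s)\le\sigma_i(t))\,\theta_s .$$
Put $a=\min(s,\sigma_i(s))$ and $b=\max(t,\sigma_i(t))$. Precompose with the isomorphism $\phi_i(a\le s)$ and postcompose with the isomorphism $\phi_i(\sigma_i(t)\le b)$. Both sides become $\phi_i(a\le b)$, which proves the claim.

Applying this in each coordinate gives $M\cong\sigma^*(M|_G)$, where $\sigma=\prod_i\sigma_i$. Restricting this isomorphism to another grid of representatives proves independence of $G$. ∎

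*Proof of Proposition 21.* Suppose $\mathcal C$ is such a family and is 2-local over every finite $T$. By Theorem 17(2), it is hereditary. Take $\mathbf k^I\in\mathcal C$ with $I$ not a box. Then $I$ has at least two minimal elements or at least two maximal elements. Reversing all orders and dualizing if necessary, we assume the former.

We claim that there are $z\in I$ and $i\ne j$ with $z-e_i,\ z-e_j\in I$ and $z-e_i-e_j\notin I$. Suppose not. We show by induction that each $z\in I$ lies above a unique minimal element of $I$. If $z$ is not minimal, then by convexity each minimal element below it lies below some $z-e_i\in I$. Any two such neighbours have a common lower bound in $I$, so by induction they lie above the same unique minimal element. This completes the induction. Comparable points now share their minimal element, so by connectivity $I$ has only one. This contradiction proves the claim.

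By heredity, $\mathcal C$ contains the shape $L$ of Example 6, placed in directions $i$ and $j$. In the same directions, with all other factors singletons, consider the following module, which is of the kind used in [2, 3]:
$$\begin{array}{ccccc}
\mathbf k&\xrightarrow{\binom10}&\mathbf k^2&\xrightarrow{(1\ \ 0)}&\mathbf k\\[2pt]
\big\uparrow&&\quad\big\uparrow{\scriptstyle\binom11}&&\ \ \big\uparrow{\scriptstyle 1}\\[2pt]
0&\longrightarrow&\mathbf k&\xrightarrow{\ \ 1\ \ }&\mathbf k
\end{array}$$

On columns $\{1,2\}$ and on columns $\{2,3\}$, it is a sum of two box modules. On columns $\{1,3\}$, it is $L$. So all its restrictions to cubes are $\mathcal C$-decomposable.

However, the two incoming images and the outgoing kernel are three distinct lines in $\mathbf k^2$. A decomposition into interval modules would give a basis adapted to all three, which is impossible. This contradicts 2-locality. ∎
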